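\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\mathsf T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\tc}{\widetilde c}

\title[3D Nernst-Planck equations with weak transport noise]{Almost sure global well-posedness and enhanced dissipation for the 3D Nernst-Planck equations with arbitrarily weak transport noise}
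\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional Nernst-Planck system with any number of ionic species and arbitrary valences and diffusivities, for which global regularity with large data is open. We add a transport noise that is constant in space and moves each species at its own speed, as a fluctuating applied electric field does. If the noise is a fractional Brownian motion with Hurst index $H<1/3$, of any positive intensity, then with probability one every non-negative $L^2$ datum has a global smooth solution. The solution obeys a bound that depends on the datum only through its masses, and this bound fails for $H>1/3$. For $H<1/4$, global regularity persists under coupling to a Stokes flow, and under coupling to a Navier-Stokes flow the concentrations cannot blow up. When all the speeds are distinct, solutions decay exponentially at a rate independent of the diffusivities.
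\end{abstract}

\maketitle

MSC Subject Classifications: 35Q35, 35B44, 60H15, 60H50, 60G22\\

Keywords: Nernst-Planck equations, transport noise, regularization by noise, global well-posedness, enhanced dissipation

\section{Introduction}

\subsection{The Nernst-Planck system in three dimensions}
Ions dissolved in a fluid diffuse, are carried by the flow, and drift in the electric field that they generate. For $N$ species with concentrations $c_i\ge0$, valences $z_i\ne0$ and diffusivities $D_i>0$, the standard model is
\begin{equation}\label{e.np}
\partial_tc_i+u\cdot\nabla c_i=D_i\Delta c_i+\mu_i\nabla\cdot(c_i\nabla\Phi),\qquad -\Delta\Phi=\rho=\sum_{i=1}^Nz_ic_i .
\end{equation}
By Einstein's relation the signed mobility $\mu_i$ is $D_iz_i$, up to a positive constant. We only use that $\mu_iz_i>0$. The velocity $u$ either vanishes, which gives the Nernst-Planck (NP) system, or solves
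\begin{equation}\label{e.fluid}
\partial_tu+\chi\,u\cdot\nabla u-\nu\Delta u+\nabla p=-\rho\nabla\Phi,\qquad \nabla\cdot u=0 .
\end{equation}
The choices $\chi=0$ and $\chi=1$ give the Nernst-Planck-Stokes (NPS) and Nernst-Planck-Navier-Stokes (NPNS) systems.

In two dimensions, solutions are globally regular for arbitrary species \cite{BFS,CI}. In three dimensions the free energy is supercritical and much less is known. Global weak solutions exist \cite{BFPR}, and strong solutions are global near equilibrium \cite{CILnear}; see \cite{AG} for small critical data in a Darcy flow. For large data, Constantin, Ignatova and Lee \cite{CIL} and Lee \cite{Lee} proved global regularity of the NPS system in two cases: two species, or equal diffusivities together with equal $|z_i|$. Both cases rest on an algebraic cancellation in the $L^2$ balance, which is lost for general species. As pointed out in \cite{CILnear,CIL}, the general problem is open even without a fluid. It already contains a solution of sodium and potassium chloride.

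\subsection{Transport noise and enhanced dissipation}
Lin, Liu and Wang \cite{LLW} introduced Stratonovich transport noise into the 2D NPNS system. They proved global well-posedness for two species with equal diffusivities and opposite valences, and asked about general species. Following \cite{Luo}, they also obtained enhanced dissipation for concentrations close to their means. In three dimensions, transport noise is known to prevent blow-up for several equations \cite{FL,FGL,AKT}, including the Navier-Stokes equations by a recent theorem of Agresti \cite{Ag}. In these works one first fixes a bound on the data and a failure probability $\varepsilon>0$. One then chooses a strong noise acting on many high Fourier modes.

We show that the ionic equations allow a stronger conclusion: one fixed noise, as weak as we like, works for all data with probability one. We consider, on the three-dimensional torus,
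\begin{equation}\label{e.sys}
\begin{split}
dc_i&=\big(D_i\Delta c_i-u\cdot\nabla c_i+\mu_i\nabla\cdot(c_i\nabla\Phi)\big)dt-b_i\nabla c_i\circ dW_t,\\
-\Delta\Phi&=\rho=\sum_iz_ic_i,
\end{split}
\end{equation}
with $u=0$ or with $u$ given by \eqref{e.fluid}. Here $W$ is an $\R^3$-valued fractional Brownian motion with Hurst index $H$, and the $b_i$ are real constants. The main example is a uniform applied electric field $\kappa\dot W$, for which $b_i=\kappa\mu_i$. Such a noise merely translates each species. A common translation could be removed by a change of frame, but cations and anions move in opposite directions.

The mechanism is the following. The $L^2$ balance of species $i$ contains a damping term $\int c_i^3$, due to self-repulsion, and source terms $\int c_i^2c_j$, due to the counter-ions. A cloud of unit mass and density $\lambda$ has size about $\lambda^{-1/3}$ and evolves on the time scale $\lambda^{-1}$. During that time the noise displaces the counter-ions by $\lambda^{-H}$. If $H<1/3$, dense clouds of opposite charge therefore cannot stay on top of each other, and self-repulsion wins. To make this rigorous we average each Fourier shell over its own time step. The errors are paid for by the damping term, and we never need a lower bound on the diffusivities. The same separation makes electrically neutral perturbations visible to the electric field, and this produces the enhanced dissipation.

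Averaging along irregular paths is due to Catellier and Gubinelli \cite{CG}, and was applied to dispersive equations in \cite{ChG}. The closest work we know is that of Harang and Mayorcas \cite{HM}. They insert an irregular path into the interaction kernel of a McKean-Vlasov equation, so that every interaction is averaged. For the 3D Coulomb kernel their condition is $H<1/8$. In \eqref{e.sys} the self-interactions are not averaged at all, and we must use their sign. To our knowledge, Theorem \ref{t.gwp} is the first almost sure large-data regularity theorem for a three-dimensional Nernst-Planck system with general species.

Our results have three limitations. First, they do not settle the deterministic problem, and the almost sure statement needs a noise rougher in time than white noise. For white noise we obtain global solutions only at large intensity and with high probability. Second, the noise does not regularize the Navier-Stokes velocity. Third, in the fluid cases the noise enters only as a transport term, so the force $\kappa\rho\dot W$ that an applied field would exert on the fluid is not included. For the NP system the applied-field interpretation is exact.

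\subsection{Organization of the paper}
Section \ref{s.prelim} fixes the notation and states the results. Section \ref{s.trans} contains the local theory, the balance laws and the averaging lemma. In Section \ref{s.gwp} we prove the a priori bounds and global well-posedness, and then treat white noise and the sharpness of $H=1/3$. Section \ref{s.ed} proves enhanced dissipation. The Appendix contains the probabilistic estimates.

\section{Preliminaries and main results}\label{s.prelim}

\subsection{Preliminaries}
We give $\T^3=\R^3/2\pi\Z^3$ the normalized Lebesgue measure. We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\Pi$ for the Leray projection, and $\Tr_yf=f(\cdot+y)$. The letters $k,K$ denote dyadic integers $1,2,4,\dots$. Let $P_{\le k}$ be the Fourier multiplier $\varphi(\xi/k)$, where $0\le\varphi\le1$ is smooth and radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For $k\ge2$ put $P_k=P_{\le k}-P_{\le k/2}$. Its symbol is supported in
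\[
\Ac_k=\{\xi\in\Z^3:\ k/2<|\xi|<2k\}.
\]
The sets $\Ac_k$, $k\ge1$, cover each non-zero frequency once or twice.

The process $(W_t)_{t\in\R}$ has three independent components, each a standard fractional Brownian motion with index $H\in(0,1)$. Throughout, $\mu_iz_i>0$, $0<D_i\le D_*$, and
\begin{equation}\label{e.A}
b_i\ne b_j\quad\text{whenever}\quad z_iz_j<0 .
\end{equation}
Condition \eqref{e.A} holds for $b_i=\kappa\mu_i$ with any $\kappa\neq0$.

Fix masses $M_i>0$ with $\sum z_iM_i=0$. Let $X=(L^2)^N\times L^6$, with norm $\sum\|c_i\|_2+\|u\|_6$. A datum $(c(0),u_0)\in X$ is \emph{admissible} if $c_i(0)\ge0$, $\int c_i(0)=M_i$, and $u_0$ is divergence-free with zero mean. In the NP case we set $u=0$ and $\nu=1$. Unless we say otherwise, constants $C$ may depend on $N,z_i,\mu_i,M_i,D_*,\nu,H$. They do not depend on the $D_i$, the datum or the sample path.

We interpret \eqref{e.sys} through the translated unknowns
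\[
\tc_i=\Tr_{b_iW_t}c_i,\qquad v_i=\Tr_{b_iW_t}(u-\mu_i\nabla\Phi).
\]

\begin{definition}[Pathwise solution]
Given a continuous path $W$, a pathwise solution on $[0,T)$ is a pair $(c,u)\in C([0,T);X)$ that satisfies the Duhamel form of
\begin{equation}\label{e.trans}
\partial_t\tc_i=D_i\Delta\tc_i-\nabla\cdot(\tc_iv_i),\qquad
\partial_tu=\nu\Delta u+\Pi\nabla\cdot(\nabla\Phi\otimes\nabla\Phi-\chi\,u\otimes u).
\end{equation}
The second equation is omitted in the NP case.
\end{definition}

For smooth $W$ this is \eqref{e.sys} and \eqref{e.fluid} by the chain rule. For $H=1/2$ it is the Stratonovich interpretation. By Proposition \ref{p.local}, each admissible datum has a unique maximal solution on an interval $[0,T^*)$, and this solution is smooth in space for $t>0$. We set
\[
E=\sum_i\|c_i\|_2^2,\qquad \Sc=\sum_i\frac{z_i}{\mu_i}\int c_i\log\frac{c_i}{M_i}\,dx .
\]
By Pinsker's inequality, the entropy $\Sc$ controls $\sum\|c_i-M_i\|_1^2$.

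\subsection{Main results}
Our main theorem has no condition on the size of the datum or of the $b_i$.

\begin{theorem}[Global well-posedness]\label{t.gwp}
Let $H<1/3$ in the NP case, and $H<1/4$ in the NPS and NPNS cases. With probability one, the following holds simultaneously for all admissible data and all $D_i\in(0,D_*]$.
\begin{enumerate}[(i)]
\item For the NP system $T^*=\infty$, and
\begin{equation}\label{e.univ}
\sum_i\|c_i(t)\|_2^2\le C\Big(\frac1t+R_{\lfloor t\rfloor}^A\Big),\qquad t>0 .
\end{equation}
Here $A=A(H)$, and $(R_n)$ is a stationary sequence with finite moments of all orders that depends only on $W$ and the $b_i$.
\item For the NPS system $T^*=\infty$.
\item For the NPNS system, if $T^*<\infty$ then the concentrations are bounded on $[T^*/2,T^*)\times\T^3$ and $\|u(t)\|_6\to\infty$ as $t\uparrow T^*$.
\end{enumerate}
\end{theorem}

The same noise enhances dissipation, although it does not mix any single species.

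\begin{theorem}[Enhanced dissipation]\label{t.ed}
Let $H$ be as in Theorem \ref{t.gwp} and let the $b_i$ be pairwise distinct. There are a deterministic $\gamma>0$ and, for each $L\ge1$, an almost surely finite random constant $C_L$, such that almost surely
\[
\Sc(t)+\|u(t)\|_2^2\le C_Le^{-\gamma t}\big(\Sc(0)+\|u_0\|_2^2\big),\qquad 0\le t<T^*,
\]
for all admissible data of norm at most $L$ and all $D_i\in(0,D_*]$. Neither $\gamma$ nor $C_L$ depends on the $D_i$, and $\gamma$ does not depend on $L$.
\end{theorem}

The hypothesis on the $b_i$ is necessary. Suppose $b_1=b_2$, as happens without noise, and $D_1=D_2=D$. Take $u=0$, $z_1(c_1-M_1)=-z_2(c_2-M_2)$, and all other concentrations constant. Then $\rho=0$ and $\tc_1$ solves the heat equation, so the decay rate is in general of order $D$.

For the remaining values of $H$, which include Stratonovich white noise, the method gives a statement of the more familiar kind.

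\begin{theorem}[Large intensity]\label{t.white}
Consider the NP or NPS system with $H\in(0,1)$, fixed $D_i$, and coefficients $\kappa b_i$ in place of $b_i$. For all $L\ge1$ and $\varepsilon>0$ there is $\kappa_0$ with the following property. If $\kappa\ge\kappa_0$, then with probability at least $1-\varepsilon$ all admissible data of norm at most $L$ have $T^*=\infty$.
\end{theorem}

Finally, the range of $H$ in \eqref{e.univ} is optimal up to the endpoint.

\begin{proposition}[Sharpness]\label{p.sharp}
Consider the NP system with $N=2$, $z_1=\mu_1=1$, $z_2=\mu_2=-1$, $D_1=D_2$ and $M_1=M_2=1$. If $H>1/3$, then almost surely $\limsup_{t\downarrow0}\,\sup\,tE(t)=\infty$, where the supremum is over admissible data.
\end{proposition}

\begin{remark}
Theorem \ref{t.gwp}(i) extends to systems that do blow up without noise. Replace $\mu_i\Phi$ by $V_i$, where $-\Delta V_i=\sum_ja_{ij}(c_j-M_j)$. Assume that $a_{ii}>0$ and that $b_i\ne b_j$ whenever $a_{ij}<0$. The proof of (i) is unchanged, except that \eqref{e.L2} acquires a term $CE$, which is absorbed in \eqref{e.low}. Now take $a_{11}=a_{22}=1$, $a_{12}=a_{21}=-2$ and $D_1=D_2$. Without noise, solutions with $c_1=c_2$ solve the Keller-Segel equation. That equation has solutions on $\T^2$, hence on $\T^3$, that blow up in finite time \cite{KX}.
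\end{remark}

\section{Analysis of the translated system}\label{s.trans}

In this section $W$ is an arbitrary continuous path.

\subsection{Local solutions and balance laws}

\begin{proposition}\label{p.local}
Each admissible datum has a unique maximal pathwise solution. If $T^*<\infty$, its $X$-norm tends to infinity as $t\uparrow T^*$. The functions $\tc_i$ and $u$ belong to $C^1((0,T^*);C^\infty(\T^3))$. For $0<t<T^*$ we have $c_i>0$, $\int c_i=M_i$ and $\int u=0$. In the NP and NPS cases, $T^*<\infty$ implies that $E$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
Translations are strongly continuous isometries of all the spaces below, and $\|\nabla\Phi\|_6\le C\|\rho\|_2$. Hence $\tc_iv_i$ is a bounded quadratic map from $X$ to $L^{3/2}$, and the tensor in \eqref{e.trans} is a bounded quadratic map from $X$ to $L^3$. We also have
\[
\|e^{t\Delta}\nabla\cdot G\|_2\le Ct^{-3/4}\|G\|_{3/2},\qquad
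\|e^{t\Delta}\Pi\nabla\cdot G\|_6\le Ct^{-3/4}\|G\|_3 .
\]
The contraction principle gives uniqueness, and existence for a time that depends only on the parameters and the $X$-norm. This implies the blow-up criterion. The means are conserved because the equations are in divergence form. If $\chi=0$, the second heat estimate gives $\|u(t)\|_6\le\|u_0\|_6+Ct^{1/4}\sup_{[0,t]}E$, which proves the last assertion.

By the fractional Leibniz rule, the two quadratic maps remain bounded when $r\ge0$ derivatives are added to every space. The heat estimates gain a further quarter of a derivative if $t^{-3/4}$ is replaced by $t^{-7/8}$. Iteration gives smoothness in space for $t>0$, and up to $t=0$ for smooth data. The equations then give $C^1$ regularity in time.

Since $\nabla\cdot v_i=\mu_i\Tr_{b_iW_t}\rho$, the negative part of $c_i$ satisfies
\[
\frac d{dt}\|c_i^-\|_2^2+2D_i\|\nabla c_i^-\|_2^2=-\mu_i\int\rho\,(c_i^-)^2\le C\|\rho\|_2\|c_i^-\|_2^{1/2}\|c_i^-\|_{H^1}^{3/2}.
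\]
The inequalities of Young and Gronwall give $c_i^-=0$. The strong maximum principle, applied to $\tc_i$, gives $c_i>0$.
\end{proof}

The noise does not appear in integrals of functions of a single concentration. In particular, for $p\ge2$,
\begin{equation}\label{e.Lp}
\frac d{dt}\|c_i\|_p^p+\frac{4(p-1)}pD_i\|\nabla c_i^{p/2}\|_2^2=-(p-1)\mu_i\int c_i^p\rho\,dx .
\end{equation}
We introduce the two dissipations
\[
F=\sum_i\big(\|c_i\|_3^3+D_i\|\nabla c_i\|_2^2\big),\qquad
\Dc=\|\rho\|_2^2+\sum_i\frac{z_iD_i}{\mu_i}\int\frac{|\nabla c_i|^2}{c_i}\,dx .
\]
For $T<T^*$ and integers $0\le n\le T$, let $I_n=[n,n+1]\cap[0,T]$ and
\begin{equation}\label{e.windows}
\Lambda_n=1+\sup_{I_n}E,\qquad h_n=\int_{I_n}\Dc\,dt,\qquad U_n=\sup_{I_n}\|u\|_2^2+\int_{I_n}\|\nabla u\|_2^2\,dt .
\end{equation}

\begin{lemma}\label{l.bal}
There is a constant $\alpha>0$ such that, on $(0,T^*)$,
\begin{gather}
E'+4\alpha F\le C\sum_{z_iz_j<0}\langle c_i^2,c_j\rangle,\qquad E^2\le CF,\label{e.L2}\\
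\Sc'=-\Dc,\qquad 0\le\Sc\le C\sum_i\|c_i-M_i\|_2^2,\qquad \Sc\le C\log(e+E).\label{e.ent}
\end{gather}
Moreover,
\begin{equation}\label{e.U}
U_n\le Ce^{-\nu n}\|u_0\|_2^2+C\sum_{m=0}^ne^{-\nu(n-m)}\Lambda_m^{2/3}h_m,\qquad \int_{I_n}\|u\|_3^3\,dt\le CU_n^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $p=2$ in \eqref{e.Lp}. The right side is $-\sum_j\mu_iz_j\langle c_i^2,c_j\rangle$. We keep the term $j=i$ and discard the other terms with $z_iz_j>0$. Together with $\|c_i\|_2^4\le M_i\|c_i\|_3^3$, this gives \eqref{e.L2}.

Next,
\[
\frac d{dt}\int c_i\log c_i=-D_i\int\frac{|\nabla c_i|^2}{c_i}-\mu_i\int c_i\rho .
\]
Multiplying by $z_i/\mu_i$ and summing gives the classical identity $\Sc'=-\Dc$. The bounds on $\Sc$ follow from $\log x\le x-1$ and Jensen's inequality.

Finally, $|\langle\rho\nabla\Phi,u\rangle|\le\|\rho\|_2\|\nabla\Phi\|_3\|u\|_6$, and
\[
\|\nabla\Phi\|_3\le C\|\rho\|_{3/2}\le C\|\rho\|_1^{1/3}\|\rho\|_2^{2/3}\le CE^{1/3}.
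\]
Thus $\frac d{dt}\|u\|_2^2+\nu\|\nabla u\|_2^2\le CE^{2/3}\Dc$. The inequalities of Poincar\'e and Gronwall give the first bound in \eqref{e.U}. The second follows from $\|u\|_3^2\le C\|u\|_2\|\nabla u\|_2$.
\end{proof}

\subsection{Averaging of the cross terms}
Let $1/\tau$ be a positive integer. We call the intervals $[l\tau,(l+1)\tau]$, $l\in\Z$, \emph{$\tau$-cells}. Define
\begin{equation}\label{e.eta}
\eta_n(k,\tau)=\max\Big|\frac1\tau\int_Je^{\ii(b_i-b_j)\xi\cdot W_t}dt\Big| .
\end{equation}
The maximum is over $\xi\in\Ac_k$, pairs with $b_i\ne b_j$, and $\tau$-cells $J\subset[n-1,n+1]$. We also set
\[
s=\tfrac32\ \text{ in the NP case},\qquad s=\tfrac52\ \text{ in the NPS and NPNS cases}.
\]

\begin{lemma}\label{l.avg}
Let $I\subset(0,T^*)\cap[n-1,n+1]$ be a compact interval on which $E\le\Lambda$. If $b_i\ne b_j$ and $k\ge2$, then
\begin{equation}\label{e.avg}
\begin{split}
\Big|\int_I\langle c_i^2,P_kc_j\rangle\,dt\Big|&\le C\big(\eta_n(k,\tau)^{2/3}+\tau k^2\big)\int_IF\,dt\\
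&\quad+C\tau k^s\Lambda^{1/2}\Big(\Lambda+\int_I\big(F+\|u\|_3^3\big)dt\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $f=\tc_i^{\,2}$, $g=\tc_j$, $\beta=b_i-b_j$ and $Y=\sum_l\|c_l\|_3$. Then $\|f\|_{3/2}\le Y^2$, $\|g\|_3\le Y$ and $Y^3\le CF$. Define
\[
\Psi(r,y)=\langle f(r),\Tr_yP_kg(r)\rangle,\qquad\text{so that}\qquad \langle c_i^2,P_kc_j\rangle(t)=\Psi(t,\beta W_t).
\]

{\it Step 1: Freezing the translated concentrations.} For a $\tau$-cell $J\subset I$, let $\mathsf M_J=\tau^{-1}\int_J\Tr_{\beta W_t}P_k\,dt$. Then
\begin{align*}
\int_J\Psi(t,\beta W_t)\,dt&=\int_J\langle f(r),\mathsf M_Jg(r)\rangle\,dr\\
&\quad+\frac1\tau\int_J\int_J\big(\Psi(t,\beta W_t)-\Psi(r,\beta W_t)\big)\,dr\,dt .
\end{align*}
The Fourier multiplier $\mathsf M_J$ has norm at most $\eta_n(k,\tau)$ on $L^2$ and at most $C$ on $L^\infty$. By the Riesz-Thorin theorem its norm on $L^3$ is at most $C\eta_n(k,\tau)^{2/3}$. Hence
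\begin{equation}\label{e.freeze}
\Big|\int_J\Psi(t,\beta W_t)\,dt\Big|\le C\eta_n(k,\tau)^{2/3}\int_JF\,dr+\tau\int_J\sup_y|\partial_r\Psi(r,y)|\,dr .
\end{equation}
The part of $I$ not covered by cells contained in $I$ has measure at most $2\tau$. On it we use Bernstein's inequality, $|\Psi|\le\|f\|_1\|P_kg\|_\infty\le Ck^{3/2}\Lambda^{3/2}$.

{\it Step 2: The time derivative.} By \eqref{e.trans},
\begin{align*}
\partial_tf&=D_i\Delta f-2D_i|\nabla\tc_i|^2-f\,\nabla\cdot v_i-\nabla\cdot(fv_i),\\
\partial_tg&=D_j\Delta g-\nabla\cdot(gv_j).
\end{align*}
We insert these into $\partial_r\Psi=\langle\partial_tf,\Tr_yP_kg\rangle+\langle\Tr_{-y}P_kf,\partial_tg\rangle$ and move the outer derivatives onto the factor containing $P_k$. All the bounds below follow from the inequalities of H\"older and Bernstein, and are uniform in $y$.

The two Laplacians contribute at most $Ck^2\|f\|_{3/2}\|g\|_3\le Ck^2F$. The second and third terms of $\partial_tf$ contribute at most
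\[
C\big(D_i\|\nabla c_i\|_2^2+\|f\|_{3/2}\|\rho\|_3\big)\|P_kg\|_\infty\le Ck^{3/2}\Lambda^{1/2}F .
\]
The electric parts of the two transport terms contribute at most
\[
C\|\nabla\Phi\|_6\big(\|f\|_{3/2}\|\nabla P_kg\|_6+\|\nabla P_kf\|_2\|g\|_3\big)\le C\Lambda^{1/2}k^{3/2}Y^3 .
\]
The fluid parts, which are absent in the NP case, contribute at most
\[
\|u\|_3\big(\|f\|_{3/2}\|\nabla P_kg\|_\infty+\|\nabla P_kf\|_6\|g\|_2\big)\le Ck^{5/2}\Lambda^{1/2}Y^2\|u\|_3 .
\]
Since $Y^2\|u\|_3\le Y^3+\|u\|_3^3$, we obtain
\[
\sup_y|\partial_r\Psi|\le Ck^2F+Ck^s\Lambda^{1/2}\big(F+\|u\|_3^3\big).
\]
Summing \eqref{e.freeze} over the cells gives \eqref{e.avg}.
\end{proof}

\section{A priori bounds and global well-posedness}\label{s.gwp}

\subsection{The main estimate}
The hypothesis of Theorem \ref{t.gwp} says exactly that $1/H>s+3/2$. We can therefore fix $a$ and $\vartheta$ with
\[
s+\frac32<a<\frac1H,\qquad \frac1{2(a-s)}<\vartheta<\frac13 .
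\]
Note that $a>3$. Set
\[
\sigma=\frac14\Big(\frac1H-a\Big),\qquad \delta=\min\Big\{1-3\vartheta,\ \vartheta(a-s)-\frac12,\ \frac12\Big\},\qquad A=\frac1{\vartheta\sigma},
\]
and
\begin{equation}\label{e.R}
\tau_k=\frac1{\lceil k^a\rceil},\qquad R_n=1+\sup_kk^\sigma\eta_n(k,\tau_k).
\end{equation}
By Lemma \ref{l.R}, the sequence $(R_n)$ is stationary and has finite moments of all orders. The event in Theorem \ref{t.gwp} is the event that every $R_n$ is finite. On it the argument is deterministic.

\begin{proposition}\label{p.main}
There is a constant $C_0\ge1$ with the following property. Let $I=[t_*,t]\subset[0,T^*)\cap[n-1,n+1]$, and let $\Lambda$ satisfy
\[
\Lambda\ge C_0R_n^A,\qquad \sup_IE\le\Lambda,\qquad \int_I\|u\|_3^3\,dr\le\Lambda .
\]
Then
\begin{equation}\label{e.main}
E(t)\le\min\Big\{E(t_*),\ C\Big(\frac\Lambda{t-t_*}\Big)^{1/2}\Big\}+C\Lambda^{1-\delta}.
\end{equation}
\end{proposition}

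\begin{proof}
Choose $K$ with $\Lambda^\vartheta\le K<2\Lambda^\vartheta$. In \eqref{e.L2} write $c_j=P_{\le K}c_j+\sum_{k>K}P_kc_j$. By conservation of mass, $\|P_{\le K}c_j\|_\infty\le CK^3$. Since $E^2\le CF$, the low frequencies contribute at most
\begin{equation}\label{e.low}
CK^3E\le\alpha F+C_1K^6 .
\end{equation}
For $k>K$ we apply Lemma \ref{l.avg} with $\tau=\tau_k$, which \eqref{e.A} allows. The coefficients sum to
\begin{gather*}
\sum_{k>K}\big(\eta_n(k,\tau_k)^{2/3}+\tau_kk^2\big)\le C(R_nK^{-\sigma})^{2/3}+CK^{-1}\le CC_0^{-2\vartheta\sigma/3}+CC_0^{-\vartheta},\\
\sum_{k>K}\tau_kk^s\Lambda^{1/2}\le CK^{s-a}\Lambda^{1/2}\le C\Lambda^{-\delta}\le CC_0^{-\delta}.
\end{gather*}
If $C_0$ is large, the high frequencies therefore contribute at most $\alpha\int_{t_0}^tF+C\Lambda^{1-\delta}$ on any interval $[t_0,t]\subset I$ with $t_0>0$. The remaining term $2\alpha F$ is at least $2\alpha'E^2$ for some constant $\alpha'>0$. Hence
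\begin{equation}\label{e.ode}
E(t)+2\alpha'\int_{t_0}^tE^2dr\le E(t_0)+C_1K^6(t-t_0)+C\Lambda^{1-\delta}.
\end{equation}
By continuity this holds for all $t_0\in I$.

Let $E_*=(C_1/\alpha')^{1/2}K^3$, so that $E_*\le C\Lambda^{1-\delta}$. If $E\ge E_*$ on $[t_0,t]$, then \eqref{e.ode} gives
\begin{equation}\label{e.ode2}
E(t)+\alpha'\int_{t_0}^tE^2dr\le E(t_0)+C\Lambda^{1-\delta}.
\end{equation}
Suppose that $E\le E_*$ somewhere in $I$, and let $t_0$ be the last such time. Either $t_0=t$ or \eqref{e.ode2} applies, and in both cases $E(t)\le C\Lambda^{1-\delta}$.

Otherwise \eqref{e.ode2} holds for every $t_0\in I$, so $E(t)\le\min_IE+C\Lambda^{1-\delta}$. The choice $t_0=t_*$ gives $\int_IE^2\le C\Lambda$. Hence $\min_IE\le C(\Lambda/(t-t_*))^{1/2}$, and \eqref{e.main} follows.
\end{proof}

The next bound closes the estimate in the presence of a fluid. Let $q=e^{-\nu/2}$.

\begin{proposition}\label{p.long}
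If the datum has norm at most $L$, where $L\ge1$, then for all $T<T^*$ and $0\le n\le T$,
\begin{equation}\label{e.long}
\Lambda_n\le Cq^nL^3+C\sum_{m=0}^nq^{n-m}R_m^A .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta_n=\max_{0\le m\le n}q^{n-m}\Lambda_m$, which is finite because $T<T^*$. Let $p=\frac23(1+\delta)\le1$. By \eqref{e.ent} we have $h_m\le\Sc(m)\le C\log(e+\Lambda_m)$, and so
\[
\Lambda_m^{2/3}h_m\le C\Lambda_m^p\le Cq^{-(n-m)}\Theta_n^p,\qquad m\le n.
\]
Then \eqref{e.U} gives $U_n\le C(q^{2n}L^2+\Theta_n^p)$. As $\Theta_{n-1}\le\Theta_n/q$, the hypotheses of Proposition \ref{p.main} hold on every subinterval of $I_{n-1}\cup I_n$, where $I_{-1}=\emptyset$, with
\[
\Lambda=C\big(q^nL^3+R_n^A+\Theta_n^{1+\delta}\big).
\]
For $t\in I_n$ we apply that proposition on $[t-1,t]$ if $n\ge1$, and on $[0,t]$ if $n=0$. Using $\delta\le1/2$ and $E(0)\le L^2$, we get
\[
\Lambda_n\le C\big(q^nL^3+R_n^A+\Theta_n^{1-\delta^2}\big)\le\tfrac12\Theta_n+C\big(q^nL^3+R_n^A\big).
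\]
With $\Theta_{-1}=0$ we have $\Theta_n=\max\{q\Theta_{n-1},\Lambda_n\}$. Therefore
\[
\Theta_n\le\max\big\{q\Theta_{n-1},\ 2C(q^nL^3+R_n^A)\big\},
\]
and \eqref{e.long} follows by induction.
\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{t.gwp}]
The right side of \eqref{e.long} does not depend on $T$. So if $T^*<\infty$, then $E$ is bounded on $[0,T^*)$. By Proposition \ref{p.local}, this gives $T^*=\infty$ in the NP and NPS cases. In the NPNS case it gives $\|u(t)\|_6\to\infty$ whenever $T^*<\infty$.

To prove \eqref{e.univ}, fix $t>0$ and let $n=\lfloor t\rfloor$ and $t_1=\max\{0,t-1\}$. Let $r_1\in(t_1,t]$ maximize $(r-t_1)E(r)$ over $[t_1,t]$, and put $\ell=r_1-t_1$. On $[r_1-\ell/2,r_1]$ we have $E\le2E(r_1)$. We apply Proposition \ref{p.main} on this interval with $\Lambda=2E(r_1)+C_0R_n^A$, and find
\[
E(r_1)\le C(\Lambda/\ell)^{1/2}+C\Lambda^{1-\delta}\le\tfrac14\Lambda+C\ell^{-1}+C .
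\]
Thus $E(r_1)\le C(\ell^{-1}+R_n^A)$. It follows that
\[
(t-t_1)E(t)\le\ell E(r_1)\le C\big(1+(t-t_1)R_n^A\big),
\]
which is \eqref{e.univ}.

It remains to bound the concentrations in (iii). We use the iteration of Alikakos \cite{Al}, with constants that may now depend on $D_i$ and on $\sup_{[0,T^*)}E$. For $f=c_i^{p/2}$, the right side of \eqref{e.Lp} is at most $Cp\|f\|_4^2$. The Gagliardo-Nirenberg inequality $\|f\|_4\le C\|\nabla f\|_2^{9/10}\|f\|_1^{1/10}+C\|f\|_1$ and Young's inequality give
\[
\frac d{dt}\|c_i\|_p^p+\|c_i\|_p^p\le Cp^{10}\|c_i\|_{p/2}^p .
\]
So $B_p=\max\{\|c_i(T^*/2)\|_\infty,\ \sup_{[T^*/2,T^*)}\|c_i\|_p\}$ satisfies $B_p\le(Cp^{10})^{1/p}B_{p/2}$. The product of these factors over $p=4,8,\dots$ converges, and $B_2<\infty$. This proves (iii).
\end{proof}

\subsection{White noise}

\begin{proof}[Proof of Theorem \ref{t.white}]
In this proof constants may depend on the $D_i$.

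{\it Step 1: Reduction to a finite time.} Let $w_i=c_i-M_i$. By \eqref{e.Lp} with $p=2$,
\[
\frac d{dt}\sum_i\frac{z_i}{\mu_iM_i}\|w_i\|_2^2+2\sum_i\frac{z_iD_i}{\mu_iM_i}\|\nabla w_i\|_2^2+2\|\rho\|_2^2=-\sum_i\frac{z_i}{M_i}\int w_i^2\rho .
\]
The right side is at most $C\sum_j\|w_j\|_2\sum_i\|\nabla w_i\|_2^2$. Hence, if $\sum\|w_i\|_2$ is below a fixed threshold at some time, it stays small and the solution is global.

Let $m_i$ be the mean of $\sqrt{c_i}$. By Sobolev's inequality,
\[
\|w_i\|_2\le\|c_i-m_i^2\|_2\le C\|\nabla\sqrt{c_i}\|_2\big(1+\|\nabla\sqrt{c_i}\|_2\big).
\]
By \eqref{e.ent}, $\int_0^{T^*}\sum\|\nabla\sqrt{c_i}\|_2^2\,dt\le CL^2$. So there is a deterministic integer $T$, independent of $\kappa$, such that every solution with $T^*>T$ reaches the threshold and is global.

{\it Step 2: The bound up to time $T$.} Let $C_1,\alpha'$ be as in \eqref{e.low} and \eqref{e.ode}, and put $\Lambda=L^2+(C_1/\alpha')^{1/2}+2$. Consider any $t\le T$ with $t<T^*$ and $E\le\Lambda$ on $[0,t]$. By \eqref{e.ent} and \eqref{e.U}, the integral of $\|u\|_3^3$ over $[0,t]$ is bounded by a constant depending on $L$ and $T$. In \eqref{e.L2} write
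\[
c_j=P_{\le1}c_j+\sum_{1<k\le K}P_kc_j+(1-P_{\le K})c_j .
\]
The first part contributes at most $\alpha F+C_1$, by \eqref{e.low}. For the last part,
\[
\|c_i\|_4^2\,\|(1-P_{\le K})c_j\|_2\le CK^{-1/2}\|c_i\|_2^{1/2}\|c_i\|_{H^1}^{3/2}\|c_j\|_2^{1/2}\|\nabla c_j\|_2^{1/2}\le CK^{-1/2}\Lambda^{1/2}F .
\]
We fix $K$ so large that this part contributes at most $\alpha F/2$.

Now apply Lemma \ref{l.avg} on at most $T$ intervals of length at most one. There are deterministic $\tau,\eta_*>0$ such that, if
\begin{equation}\label{e.event}
\eta_n(k,\tau)\le\eta_*\quad\text{for all } k\le K \text{ and } 0\le n\le T,
\end{equation}
then the middle part contributes at most $\frac\alpha2\int_{t_0}^tF+1$ on any $[t_0,t]$ with $t_0>0$. This gives \eqref{e.ode} with $K^6$ and $C\Lambda^{1-\delta}$ both replaced by $1$. As in the proof of Proposition \ref{p.main}, we conclude that
\[
E(t)\le\max\{E(0),(C_1/\alpha')^{1/2}\}+1\le\Lambda-1 .
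\]
By continuity and Proposition \ref{p.local}, \eqref{e.event} implies $T^*>T$. Condition \eqref{e.event} involves finitely many oscillatory integrals, and by Lemma \ref{l.osc} each tends to zero in probability as $\kappa\to\infty$.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proof}[Proof of Proposition \ref{p.sharp}]
For small $\ell$, let $c_1(0)=c_2(0)$ be a smooth function of unit mass, supported in $\{|x|\le\ell\}$ and bounded by $C\ell^{-3}$. Since $(c_1^p-c_2^p)(c_1-c_2)\ge0$, \eqref{e.Lp} shows that $\|c_1\|_p^p+\|c_2\|_p^p$ does not increase. So the solution is global and $\|c_i\|_3^3\le C\ell^{-6}$.

Let $\Phi_i=\Tr_{b_iW_t}\Phi$, $\psi=(-\Delta)^{-1}(\tc_1-\tc_2)$, $e_i=\nabla\Phi_i-\nabla\psi$ and $W_t^*=\sup_{[0,t]}|W|$. Constants may depend on the $b_i$ here. Each $e_i$ is, up to sign, the difference of two translates of some $\nabla(-\Delta)^{-1}(\tc_j-1)$, at distance $|b_1-b_2||W_t|$. The Calder\'on-Zygmund inequality gives $\|e_i\|_3\le CW_t^*\ell^{-2}$. Because $D_1=D_2$, the diffusion term in the equation for $\psi$ has a good sign, and
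\[
\frac d{dt}\|\nabla\psi\|_2^2\le-2\sum_i\int\tc_i\nabla\Phi_i\cdot(\nabla\Phi_i-e_i)\le-\sum_i\int\tc_i|\nabla\Phi_i|^2+\sum_i\int\tc_i|e_i|^2 .
\]
Since $\psi(0)=0$, we get $\int_0^t\int\tc_1|\nabla\Phi_1|^2\le Ct(W_t^*)^2\ell^{-6}$.

Let $\phi(x)=\sum_{l=1}^3(1-\cos x_l)$ and $m(t)=\int\phi\,\tc_1$. From $\Delta\phi\le3$ and $|\nabla\phi|^2\le2\phi$,
\[
m'\le3D_1+(2m)^{1/2}\Big(\int\tc_1|\nabla\Phi_1|^2\Big)^{1/2}.
\]
Hence $\sup_{[0,t]}m\le C\ell^2+Ct+Ct^2(W_t^*)^2\ell^{-6}$.

Fix $B>0$ and take $t=B\ell^3$. As $H>1/3$, almost surely $W_t^*=o(t^{1/3})$. So for small $\ell$ we have $m(t)\le C\ell^2$, with $C$ independent of $B$. At least half of the mass of $\tc_1(t)$ then lies in a set of measure $C\ell^3$. Thus $E(t)\ge\ell^{-3}/C$, that is, $tE(t)\ge B/C$. Since $B$ is arbitrary, the claim follows.
\end{proof}

\section{Enhanced dissipation}\label{s.ed}

In this section the $b_i$ are pairwise distinct, and we use the parameters fixed at the start of Section \ref{s.gwp}.

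\subsection{The charge controls every species}
The only part of $\Dc$ that survives as the diffusivities vanish is $\|\rho\|_2^2$. We show that its time integral controls all the concentrations. Define
\begin{equation}\label{e.g}
g_n=\inf\ \frac1{\tau_k}\int_J\Big|\sum_jy_je^{-\ii b_j\xi\cdot W_t}\Big|^2dt .
\end{equation}
The infimum is over all $k$, all $\xi\in\Ac_k$, all $\tau_k$-cells $J\subset[n,n+1]$ and all unit vectors $y\in\mathbb C^N$. By Lemma \ref{l.R}, $g_n>0$ almost surely.

\begin{lemma}\label{l.obs}
There is a constant $C_2$ such that, if $n+1\le T<T^*$ and $2C_2U_n\le g_n$, then
\[
\Sc(n+1)\le\frac{C\Lambda_n}{g_n}\big(\Sc(n)-\Sc(n+1)\big).
\]
\end{lemma}

\begin{proof}
Let $V=\sum_j\|c_j-M_j\|_2^2$. We write $\partial_t\tc_j=\nabla\cdot\Tr_{b_jW_t}Q_j$, with
\[
Q_j=D_j\nabla c_j+\mu_jc_j\nabla\Phi-u(c_j-M_j).
\]
By the Cauchy-Schwarz inequality and $D_j\le D_*$, on $[n,n+1]$ we have
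\begin{equation}\label{e.Q}
Q^2:=\sum_j\|Q_j\|_1^2\le C\Lambda_n\Dc+CU_nV .
\end{equation}
Fix $\xi\in\Ac_k$ and a $\tau_k$-cell $J\subset[n,n+1]$, and let $y_j(t)$ be the $\xi$-th Fourier coefficient of $z_j\tc_j(t)$. Then
\[
\widehat\rho(t,\xi)=\sum_jy_j(t)e^{-\ii b_j\xi\cdot W_t},\qquad |y(t)-y(r)|^2\le Ck^2\tau_k\int_JQ^2\quad\text{for } r,t\in J.
\]
Applying \eqref{e.g} to the vector $y(r)$ gives
\[
g_n|y(r)|^2\le\frac2{\tau_k}\int_J|\widehat\rho(t,\xi)|^2dt+Ck^2\tau_k\int_JQ^2dt .
\]
We integrate over $r\in J$ and sum over $J$, $\xi$ and $k$. The set $\Ac_k$ has at most $Ck^3$ points, and $\sum_kk^5\tau_k^2<\infty$ because $a>3$. By Parseval's identity and \eqref{e.Q},
\[
g_n\int_n^{n+1}V\,dt\le C\Lambda_nh_n+C_2U_n\int_n^{n+1}V\,dt .
\]
The last term is absorbed by hypothesis. Finally, \eqref{e.ent} gives $h_n=\Sc(n)-\Sc(n+1)$ and $\Sc(n+1)\le\int_n^{n+1}\Sc\le C\int_n^{n+1}V$.
\end{proof}

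\subsection{Exponential decay}

\begin{proof}[Proof of Theorem \ref{t.ed}]
In this proof constants may depend on the $b_i$. Choose $\bar g>0$ with $\mathbb P(g_0<\bar g)\le1/8$. By Lemma \ref{l.R}, Birkhoff's theorem applies to $R_n^A$ and to the indicator of $\{g_n<\bar g\}$, with deterministic limits. We combine this with \eqref{e.long}. There are a deterministic $\bar C$, independent of $L$, and an almost surely finite integer $n_0\ge1$, depending only on the noise and $L$, such that
\begin{equation}\label{e.count}
\Lambda_n\le\bar C(n+n_0)\quad\text{for all }n,
\end{equation}
and, for all integers $T$ with $n_0\le T<T^*$,
\[
\sum_{n<T}\Lambda_n\le\bar CT,\qquad \#\{0\le n<T:\ g_n<\bar g\}\le T/4 .
\]
In particular, $\Lambda_n>4\bar C$ for at most $T/4$ indices $n<T$.

Next, $\sum_nh_n\le\Sc(0)\le CL^2$. By \eqref{e.U} and the Cauchy-Schwarz inequality,
\[
\sum_{n<T}U_n^{1/2}\le CL+C\sum_{n<T}\Lambda_n^{1/3}h_n^{1/2}\le CL\sqrt T .
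\]
After increasing $n_0$ by an amount depending on $L$, we therefore have $2C_2U_n>\bar g$ for at most $T/4$ indices $n<T$.

At least $T/4$ indices $n<T$ thus satisfy $g_n\ge\bar g$, $\Lambda_n\le4\bar C$ and $2C_2U_n\le\bar g$. For each of them Lemma \ref{l.obs} gives $\Sc(n+1)\le e^{-8\gamma}\Sc(n)$. Here $\gamma\in(0,\nu/2]$ is deterministic and independent of $L$ and the $D_i$. At all other times $\Sc$ does not increase. Hence $\Sc(T)\le e^{-2\gamma T}\Sc(0)$ for $n_0\le T<T^*$, and so
\[
\Sc(t)\le e^{2\gamma n_0}e^{-2\gamma t}\Sc(0),\qquad 0\le t<T^* .
\]
We insert this bound, $h_m\le\Sc(m)$ and \eqref{e.count} into \eqref{e.U}. The result is
\[
U_n\le Cn_0e^{2\gamma n_0}e^{-\gamma n}\big(\Sc(0)+\|u_0\|_2^2\big),
\]
which completes the proof.
\end{proof}

\appendix
\section{Oscillatory integrals of fractional Brownian motion}

The first lemma, and its proof by martingale decomposition, are essentially those of Catellier and Gubinelli \cite{CG}. We include the argument in the form we need.

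\begin{lemma}\label{l.osc}
Let $H\in(0,1)$ and $2\le p<\infty$. For every bounded interval $J$ and every $\zeta\in\R^3\setminus\{0\}$,
\[
\Big\|\int_Je^{\ii\zeta\cdot W_t}dt\Big\|_{L^p(\Omega)}\le C_{p,H}|J|^{1/2}|\zeta|^{-1/(2H)} .
\]
\end{lemma}

\begin{proof}
By stationarity of the increments we may take $J=[0,|J|]$. Put $h=|\zeta|^{-1/H}$. The claim is trivial if $|J|\le h$, so assume $|J|>h$.

Let $(\mathcal F_r)$ be the filtration of the Brownian motion in the Mandelbrot-Van Ness representation of $W$ \cite{MV}. For $0\le r<t$, the variable $W_t-\E[W_t|\mathcal F_r]$ is independent of $\mathcal F_r$. It is centered Gaussian with covariance $c_H(t-r)^{2H}\mathrm{Id}$. Hence
\[
\int_r^\infty\big|\E[e^{\ii\zeta\cdot W_t}|\mathcal F_r]\big|\,dt=\int_0^\infty e^{-c_H|\zeta|^2t^{2H}/2}dt=Ch .
\]
Divide $J$ into $l_*=\lceil|J|/h\rceil$ equal parts with endpoints $r_l$. The martingale $Z_l=\E[\int_Je^{\ii\zeta\cdot W_t}dt\,|\mathcal F_{r_l}]$ differs from $\int_0^{r_l}e^{\ii\zeta\cdot W_t}dt$ by at most $Ch$. So $|Z_0|\le Ch$ and $|Z_{l+1}-Z_l|\le Ch$. Burkholder's inequality gives $\|Z_{l_*}\|_{L^p(\Omega)}\le Ch\sqrt{l_*}\le C(h|J|)^{1/2}$.
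\end{proof}

\begin{lemma}\label{l.R}
The sequence $(R_n,g_n)$ defined by \eqref{e.R} and \eqref{e.g} is stationary and ergodic, and $\E R_0^p<\infty$ for all $p<\infty$. If the $b_i$ are pairwise distinct, then $g_0>0$ almost surely.
\end{lemma}

\begin{proof}
Neither $R_n$ nor $g_n$ changes when a constant is added to $W$, and the families of cells are invariant under integer shifts. So $(R_n,g_n)$ is a fixed function of the path $W_{n+\cdot}-W_n$. The shift acting on this path preserves its Gaussian law. It is mixing, because the correlation of two increments tends to zero as they move apart \cite[Chapter 14]{CFS}. This proves stationarity and ergodicity.

The maximum defining $\eta_0(k,\tau_k)$ has at most $Ck^{3+a}$ terms. By Lemma \ref{l.osc}, each has $L^p(\Omega)$ norm at most $C\tau_k^{-1/2}k^{-1/(2H)}\le Ck^{-2\sigma}$, where $C$ depends on $p$ and the $b_i$. Therefore
\[
\E(R_0-1)^p\le C\sum_kk^{3+a-\sigma p},
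\]
which is finite for large $p$.

The quadratic form in \eqref{e.g} has diagonal entries equal to $1$. If the $b_i$ are distinct, its other entries have modulus at most $R_0k^{-\sigma}$. It is thus bounded below by $1/2$ for all but finitely many triples $(k,\xi,J)$. For each remaining triple, $t\mapsto\xi\cdot W_t$ is almost surely continuous and non-constant on $J$, so its range contains an interval. The functions $x\mapsto e^{-\ii b_jx}$ are linearly independent on any interval. Hence these finitely many forms are positive definite, and $g_0>0$.
\end{proof}

\end{document}
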